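# Counting unrooted maps by their symmetries and self-dualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count planar maps, 2-connected maps and 3-connected maps (convex polyhedra) according to their full group of automorphisms and dualities. For every such group, the series of rooted symmetric maps is algebraic. The complete table up to $N$ edges can be computed in $O(N\log N)$ operations. For each finite subgroup of $O(3)$, we find the asymptotic number of polyhedra having exactly that symmetry group. We also give an exact and an asymptotic formula for the number of self-dual polyhedra.

## Introduction

The enumeration of unrooted planar maps goes back to Liskovets [Li81], who combined Burnside's formula with quotient maps, and to Wormald [Wo81], who also treated orientation-reversing homeomorphisms (see further [Li96, KO18]). Fusy [Fu06] proved by tree-decomposition that the series of 2-connected and 3-connected rooted maps with a rotation of order $k$ are algebraic. He deduced that these maps, up to orientation-preserving homeomorphism, can be tabulated in $O(N\log N)$ operations by edges, and in $O(N^2)$ operations by vertices and faces.

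Burnside's formula involves only cyclic groups and returns only a total. It does not say how many polyhedra have, for instance, prismatic or icosahedral symmetry. Almost all polyhedra are asymmetric [RW82, BW85], and bounds of this kind suffice for the asymptotic enumeration of unlabelled planar graphs [St26]. To our knowledge, polyhedra with a given non-cyclic group have been counted only in special families [BP74, Ka26], or by exhaustive generation of their fundamental domains [GCV19, VM24]. Structural and extremal results are given in [KS15, Ma26]. Rooted self-dual maps are counted in [KMN14].

In this article we extend the two theorems of [Fu06] from rotations to all groups of automorphisms and dualities. We keep Fusy's two tree-decompositions. In place of the search for a core, we use the Euler characteristic of the fixed subtree, an idea that comes from the dissymmetry theorem [BLL98, CFKS08]. Short cycles are removed by substitution, as in [BG13]. Mirrors are handled by the classical passage from general to simple boundaries (see [BGF17]).

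**Main results.** Call the automorphisms of a map *even* and its dualities *odd*. A group of such transformations acts on the sphere as a finite subgroup of $O(3)$. Its *type* is its conjugacy class, with the parities of its elements recorded. The *even types*, which have no odd element, are the usual point groups. The *odd types* are the self-dual pairings classified in [SS95].

For even $\Gamma$, let $p_\Gamma(n)$ be the number of polyhedra with $n$ edges whose automorphism group has type $\Gamma$. For odd $\Gamma$, use the group of all automorphisms and dualities instead.

**Theorem 1.** *Let $\Gamma$ be any type. For maps, 2-connected maps and 3-connected maps, the series counting pairs (rooted map, subgroup of type $\Gamma$) by vertices and faces is algebraic.*

We use the model of [Fu06]. An operation is an addition of $O(N)$-bit integers, or a multiplication or division by an $O(\log N)$-bit integer.

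**Theorem 2.** *The numbers $p_\Gamma(n)$, for all $n\le N$ and all types $\Gamma$, can be computed in a total of $O(N\log N)$ operations. Their refinement by vertices and faces can be computed in $O(N^2)$ operations. The same holds for 2-connected maps and for all maps.*

For even $\Gamma$, the number of edges is a multiple of $d_\Gamma=|\Gamma|/h$, where $h\in\{1,2,4\}$ is the largest possible order of an edge stabiliser.

**Theorem 3.** *There are algebraic numbers $4<\mu_1<\mu_2<\mu_3<16$ such that, for every even type $\Gamma$, as $n\to\infty$ through multiples of $d_\Gamma$,*
$$p_\Gamma(n)\sim c\,n^{\gamma}\mu^{n/|\Gamma|}.$$
*Here $c>0$ depends only on $\Gamma$ and on the parity of $n/d_\Gamma$, and $\mu,\gamma$ are as follows.*

| $\mu$ | groups and exponents $\gamma$ |
|---|---|
| $4$ | $C_1$: $-\frac72$; $\ S_2$: $-\frac94$; $\ C_k\ (k\ge2)$: $-\frac32$; $\ S_{2k}\ (k\ge2)$: $-\frac54$; $\ D_k\ (k\ge2),T,O,I$: $-\frac12$ |
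| $\mu_1\approx5.009$ | $C_s$: $-\frac52$; $\ C_{kh}\ (k\ge2)$: $-\frac32$ |
| $\mu_2\approx5.163$ | $C_{2v},D_{2d},T_h$: $0$; $\ D_{2h}$: $2$ |
| $\mu_3\approx6.116$ | $C_{kv},D_{kd},D_{kh}\ (k\ge3)$: $0$; $\ T_d,O_h,I_h$: $1$ |

The case $C_1$ is known [RW82, BW85]. The explicit series for the other groups are given in Proposition 8.

**Theorem 4.** *The number of self-dual polyhedra with $2n$ edges is the coefficient of $z^n$ in formula (19) below. It is asymptotic to $4^n/(36\sqrt\pi\,n^{3/2})$.*

## 1. Definitions

### 1.1. Maps and quadrangulations

Maps are considered up to all homeomorphisms of the sphere. A map is *rooted* by marking one of its $4n$ flags. The angular bijection sends a map with $n$ edges to a bicoloured quadrangulation $Q$ with $n$ faces. The map is 2-connected iff $Q$ is simple. It is 3-connected iff $Q$ is *irreducible*, meaning that $Q$ is simple, has at least four faces, and each of its 4-cycles bounds a face. Even elements preserve the colours of $Q$, and odd elements exchange them.

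### 1.2. Quotient maps

The quotient of the sphere by a group has *special points*: cone points in its interior and corners on its boundary. The table lists their orders. The groups $C_1$, $S_2$ and $C_s=C_{1h}$ have no special point.

| quotient | groups |
|---|---|
| sphere | $C_k$: $(k,k)$; $D_k$: $(2,2,k)$; $T,O,I$: $(2,3,3),(2,3,4),(2,3,5)$ |
| projective plane | $S_{2k}$: cone $k$ |
| disc with a cone | $C_{kh}$: cone $k$; $D_{kd}$: cone 2, corner $k$; $T_h$: cone 3, corner 2 |
| disc with corners only | $C_{kv}$: $(k,k)$; $D_{kh}$: $(2,2,k)$; $T_d,O_h,I_h$: $(2,3,3),(2,3,4),(2,3,5)$ |

The symmetries of a vertex, an edge and a quadrangle give the local structure.

- An even mirror passes through vertices, along edges and along diagonals of faces. An odd mirror crosses edges and faces alternately.
- An even cone point, or a corner between even mirrors, is a vertex. If its order is 2, it may also be the centre of a face.
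- An odd cone point, or a corner between mirrors of different parities, is the middle of an edge (order 2) or the centre of a face (order 4).
- A corner between odd mirrors is the centre of a face (order 2).

A pair $(Q,G)$ is determined by its quotient, and the automorphism group of the quotient is $N(G)/G$. We take quotients bicoloured for even types and uncoloured for odd types.

### 1.3. Masses

The *mass* of a class of objects is the sum of their weights, each divided by the number of automorphisms of the object. Let $h_\Gamma(n)$ be the mass of the quotients of type $\Gamma$ of irreducible quadrangulations with $n$ faces. Let $s(\Gamma,\Delta)$ be the number of subgroups of type $\Gamma$ in a group of type $\Delta$. Then
$$h_\Gamma(n)=\sum_\Delta s(\Gamma,\Delta)\frac{|\Gamma|}{|\Delta|}\,p_\Delta(n),\tag{1}$$
where $\Delta$ has the same parity as $\Gamma$. This system is triangular with unit diagonal. The number of pairs in Theorem 1 is $4nh_\Gamma(n)/|\Gamma|$ for even $\Gamma$, and twice that for odd $\Gamma$. The same relations hold in the other two families.

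### 1.4. Conventions for the generating functions

Each orbit of cells receives a variable as its weight. The variable depends on the dimension of the cell and on where its centre lies: at an ordinary point, on an even mirror, on an odd mirror, or at a given special point. For even types it also depends on the colour of a vertex, or of the mirror diagonal of a face. We label the special points when convenient, which multiplies masses by a constant.

We write $F_\Gamma,G_\Gamma,H_\Gamma$ for the masses of the quotients of general, simple and irreducible quadrangulations. A series is *tame* if its derivative with respect to each edge weight and each face weight is algebraic. Tameness is preserved by differentiation, and by algebraic substitutions for the edge and face weights.

## 2. Tree-decompositions

### 2.1. The two trees

We recall the decompositions of [Fu06, Section 2].

A *bundle* is the set of edges joining two adjacent vertices. It cuts the sphere into *sectors*. The first tree has a node for each bundle with at least two edges and a node for each simple component. Its edges are the sectors.

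Now let $Q$ be simple with at least two faces. A *pair* consists of two vertices with $d\ge2$ common neighbours. The $d$ paths of length two between them again cut the sphere into sectors. The second tree consists of irreducible nodes and axis-nodes, glued along 4-cycles. We add to it a leaf for each face. The following facts are part of the decomposition.

- The axis-nodes correspond to the pairs with $d\ge3$, and their faces are the sectors.
- A 4-cycle is either an edge of the tree or consists of two non-consecutive paths of an axis-node. In the second case its other diagonal has $d=2$.

### 2.2. Repercussion of a group on the trees

Let a group $G$ act on $Q$. For a fixed bundle or pair, let $\sigma$ be the number of its sectors fixed by $G$.

**Lemma 5.** *We have*
$$1=\#\{\text{fixed simple nodes}\}+\sum_{\text{fixed bundles}}(1-\sigma).\tag{2}$$
*Suppose that $Q$ is simple, with $\varphi$ fixed faces and $\iota$ fixed irreducible nodes. Let $c^+$ count the invariant 4-cycles whose two sides are fixed, and $c^-$ the other invariant 4-cycles. Then*
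$$1=\begin{cases}\varphi+\iota+c^+-c^-+\sum_{\text{fixed pairs}}(1-\sigma)&\text{if $G$ is even,}\\ \varphi+\iota-c^++c^-&\text{if $G$ is odd.}\end{cases}\tag{3}$$

*Proof.* The fixed set of a finite group acting on a tree is a non-empty subtree, so it has Euler characteristic 1. In the first tree no edge can be reversed, and a one-edge bundle contributes 0. This gives (2).

Equation (3) is clear if $Q$ has one face. Otherwise the second tree gives
$$1=\varphi+\iota+\#\{\text{fixed axis-nodes}\}-e^++e^-,$$
where $e^\pm$ counts the cycles of $c^\pm$ that are edges of the tree.

An odd group fixes no pair, since a pair is monochromatic. It also exchanges the diagonals of any invariant 4-cycle. These diagonals therefore have equal $d$, so the cycle is an edge of the tree. This proves the odd case.

Let $G$ be even. Give an invariant cycle $C$ the sign $\varepsilon(C)=\pm1$ according as it is counted by $c^+$ or $c^-$. Let $a(C)$ be the number of its diagonals with $d\ge3$. A diagonal with $d=2$ contributes $1-\sigma=-\varepsilon(C)$ to (3). Hence $C$, together with its diagonals having $d=2$, contributes $\varepsilon(C)(a(C)-1)$.

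This contribution vanishes unless $C$ is an edge of the tree. For a tree edge, $a(C)$ counts its ends that are axis-nodes. If $\varepsilon(C)=-1$ then $a(C)=0$, because an even element cannot exchange the two diagonals. The total is thus $e^--e^++\sum\sigma$, with the sum over fixed axis-nodes. Adding $\sum(1-\sigma)$ over these nodes gives (3). ∎

### 2.3. Obtaining the equations

A quadrangulation with a marked fixed simple node is obtained from that node as follows. Each orbit of edges is replaced by a filling of a digon that is invariant under the stabiliser of the edge. We call the series of these fillings the *dressed* weight of the edge, and we call the original weights *bare*.

Similarly, a simple quadrangulation with a marked fixed irreducible node is obtained by replacing faces by invariant simple fillings of a quadrangle. This defines dressed face weights. Summing (2) and (3) over all quotients gives
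$$F_\Gamma=G_\Gamma(\text{dressed edges})+\text{bundle term},\tag{4}$$
$$G_\Gamma=H_\Gamma(\text{dressed faces})+\text{face term}+\text{cycle term}+\text{pair term}.\tag{5}$$

**Lemma 6.** *If $F_\Gamma$ is tame for every type, then so are $G_\Gamma$ and $H_\Gamma$.*

*Proof.* A non-trivial filling of a digon with symmetry $K$ is a $K$-symmetric quadrangulation opened along a fixed edge. So its series is a derivative of $F_K$, up to a monomial factor, and is algebraic. A dressed edge weight equals the bare one modulo the face weights. The substitution is therefore invertible, and its inverse is algebraic.

Call a filling *prime* if no edge parallel to its boundary cuts it further. Every filling is a chain of prime ones, so the series of prime fillings are rational in the bare and dressed weights. Around a fixed bundle, the orbits of sectors form a necklace, or a chain with two ends, of prime fillings. The bundle term is thus a sum of rational functions and of logarithms of rational functions multiplied by vertex weights. It is tame, and by (4) so is $G_\Gamma$.

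In the same way, a dressed face weight is a derivative of some $G_K$, up to a monomial factor and the term of the one-face quadrangulation. Give degree $1/|K|$ to the weight of a face with stabiliser $K$. The dressed weight is then the bare one plus terms of higher degree, so this substitution also has an algebraic inverse.

The face term is a combination of derivatives of $G_\Gamma$ with respect to face weights. The cycle term is a polynomial in the dressed weights. The pair term is treated like the bundle term, with paths of length two in place of edges. Now (5) shows that $H_\Gamma$ is tame. ∎

## 3. Using the tree-decompositions to prove Theorems 1 and 2

### 3.1. Unconstrained maps on the sphere

Give weights $t_\bullet,t_\circ$ to vertices, $e$ to edges, $g$ to inner quadrangles and $g_2$ to inner digons. Put $\kappa=1/e-g_2$. Let $m_j^\bullet$ and $m_j^\circ$ count planar maps with outer degree $2j$, rooted at a black or a white corner. Then $m_0^c=t_c$, and for $j\ge1$ the two series have a common value $m_j$. Deleting the root edge gives
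$$\kappa m_j=gm_{j+1}+\sum_{i+i'=j-1}m_i^\bullet m_{i'}^\circ .$$
This recurrence has a unique solution. Substitution shows that it is
$$\sum_{j\ge0}m_j^\bullet r^j=(1+R_\circ v)(t_\bullet-gR_\bullet^2R_\circ v),\qquad r=\frac{v}{(1+R_\bullet v)(1+R_\circ v)},\tag{6}$$
where $t_\bullet=R_\bullet(\kappa-gR_\bullet-2gR_\circ)$, and symmetrically for $t_\circ$.

Let $\Phi$ be the linear form with $\Phi(M^{2j})=m_j$ and $\Phi(M^{2j+1})=0$. Without colours we write $t$ and $R$, so that $t=\kappa R-3gR^2$, and we put $f=gR^2$. We may then also allow faces of degree one, with weight $g_1$.

We use the classical formulas for maps with one boundary and a marked vertex, or with two boundaries (see [CF14]). At $g_1=0$, with $M=\sqrt R\,(w+1/w)$, they read
$$\partial_t\Phi(h)=[w^0]h,\qquad \partial_{g_1}\Phi(h)=\sqrt R\,[w^1]h,\qquad \partial_{g_2}\Phi(h)=R\,[w^2]h.\tag{7}$$

The mass $\mathcal S$ of oriented spheres is tame by (6), with or without colours. Without colours,
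$$\partial_t^2\mathcal S=\log\frac{R}{et},\qquad\partial_t\partial_{g_2}\mathcal S=R,\qquad\partial_{g_2}^2\mathcal S=\frac{R^2}2,\qquad\partial_{g_1}^2\mathcal S=R.\tag{8}$$
The last three identities follow from (7). In the first, both sides agree at $g=0$ and have the same $g$-derivative.

### 3.2. The projective plane

Let $\pi_j$ count rooted maps of outer degree $2j$ on the projective plane. Put $\omega=0$ for bicoloured maps and $\omega=1$ for non-bipartite maps. Deleting the root edge gives, with $\pi_0=0$,
$$\kappa\pi_j=g\pi_{j+1}+\sum_{i+i'=j-1}(m_i^\bullet+m_i^\circ)\pi_{i'}+(j-1+\omega)m_{j-1}.$$
The last term accounts for a twisted root edge. Of its $2j-1$ possible positions, $j-1$ join opposite colours.

Multiply by $r^j$, sum over $j$, and take the root $r=g/\kappa+\cdots$ of the kernel. This shows that $\pi_1$ is algebraic. Hence the mass of projective quadrangulations is tame.

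Without colours and at $t=1$, the root of the kernel is given by $Rv=\zeta$, where
$$\zeta=fm,\qquad m=1+\zeta+\zeta^2.$$
We obtain $\pi_1=R(\omega+\zeta)$. Let $\mathcal P_\omega$ be the uncoloured mass. A quadrangulation with $n$ faces has $2n$ edges and $n+1$ vertices. Therefore, at $g_2=0$,
$$\partial_{g_2}\mathcal P_\omega=\frac{\pi_1}4,\qquad \partial_t\mathcal P_\omega=\frac14\log\big(m(\kappa R)^\omega\big),\qquad \mathcal P_\omega=\partial_t\mathcal P_\omega-\frac{\kappa\pi_1-\omega}8.\tag{9}$$
The middle formula is obtained at $\kappa=1$ by integrating $8g\,\partial_g\partial_t\mathcal P_\omega=\partial_g(g\pi_1)-\omega$, using $g=\zeta m/(1+4\zeta+\zeta^2)^2$. For $\omega=0$ this recovers the enumeration in [BCR88].

### 3.3. The disc

Consider a disc bounded by an even mirror, first without colours. Erase the mirror diagonals of the half-faces. What remains is a planar map whose outer contour is cut, at distinguished corners, into steps of length 1 (mirror edges) and of length 2 (half-faces). The only constraint is that the distinguished corners lie at distinct vertices. Give the steps weights $a$ and $b$, and give these vertices weight $\tau$ instead of $t$. Let $\mathcal D$ be the mass of oriented discs.

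Now drop the constraint, give all vertices weight $t$, and give each distinguished corner weight $1/q_0$. The mass becomes
$$\mathcal G=-\Phi(\log(q/q_0)),\qquad q=q_0-aM-bM^2.$$
Split such a map at the distinguished corners that share a vertex, and keep the piece containing a marked step. Each distinguished vertex of this piece carries an arbitrary unconstrained rooted map. Hence $-q_0\partial_{q_0}\mathcal G=\tau\partial_\tau\mathcal D$ at $\tau=\Phi(1/q)$. Integration gives
$$\mathcal D=-\Phi(\log q)+\tau q_0-t-t\log(\tau/t),\qquad\tau=\Phi(1/q),\tag{10}$$
and the right-hand side is stationary in $q_0$.

The same splitting shows that $\nu_j=\Phi(M^j/q)$ counts the discs bounded by an arc of even mirror, possibly a point, and an arbitrary walk of length $j$. In particular $\nu_0=\tau$, $\nu_1=\partial_a\mathcal D$ and $\nu_2=\partial_b\mathcal D$.

With colours, the unconstrained mass is
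$$\mathcal G=-\Phi\left(\log\det\left(1-\begin{pmatrix}b_\bullet M^2/q_\bullet&aM/q_\bullet\\ aM/q_\circ&b_\circ M^2/q_\circ\end{pmatrix}\right)\right).$$
The same argument gives the mass
$$\mathcal G+\sum_c\big(\tau_cq_c-t_c-t_c\log(\tau_cq_c/t_c)\big),$$
which is stationary in $q_\bullet$ and $q_\circ$.

Write the determinant as $(1-r_1M^2)(1-r_2M^2)$. Then $\mathcal G$ is the sum of the values of $\sum_{j\ge1}m_jr^j/j$ at $r_1$ and $r_2$. By (6), this last series equals $t_\circ\log(1+R_\bullet v)+t_\bullet\log(1+R_\circ v)$ plus a polynomial in $v$ with algebraic coefficients. So the $q_c$ are algebraic and the mass of discs is tame.

### 3.4. Algebraic structure

**Lemma 7.** *$F_\Gamma$ is tame for every type.*

*Proof.* We ignore monomial factors and finitely many degenerate quotients without faces.

An even cone point is a marked ordinary vertex or, for order 2, a marked digon. It is inserted by $\partial_{t_c}$ or $\partial_{g_2}$. An odd cone point of order 4 is a marked face of degree one. So is an odd cone point of order 2, once its half-edge is opened into a loop. Both are inserted by $\partial_{g_1}$. A corner between even mirrors is a marked mirror vertex or, for order 2, a marked step of length 1. It is inserted by $\partial_{\tau_c}$ or $\partial_a$.

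Without odd mirrors, $F_\Gamma$ is therefore a combination of derivatives of the masses above. Odd cone points occur only twice on a sphere or once on a disc. These cases are covered by (7), (8) and (10).

An odd mirror runs through a band of half-faces. Removing the band leaves an arbitrary walk, with one edge for each half-face.

- If the whole boundary is odd, the basic series is $-\Phi(\log(1-rM))$.
- Otherwise there is exactly one odd arc, because there are at most three corners. The basic series is then $\sum_j\nu_jr^j=\Phi\big(1/(q(1-rM))\big)$, which is algebraic by partial fractions. The two junctions contribute monomials.

Corners between odd mirrors are inserted at corners of the walk. This multiplies the coefficient of $r^j$ by a polynomial in $j$. The remaining special points are inserted as before. All these operations preserve tameness. ∎

*Proof of Theorem 1.* By Lemmas 6 and 7, the three masses are tame. Rooting multiplies each term by a constant times the number of faces of $Q$. This number is a linear combination of the exponents of the face weights, so the rooted series is algebraic.

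Give a vertex of colour $c$ with stabiliser $K$ the weight $x_c^{|\Gamma|/|K|}$, and set all other weights to 1. For odd types the two colours are equinumerous and one variable suffices. The specialisation is legitimate, since there are finitely many quadrangulations with a given number of vertices. It preserves algebraicity: before setting a variable $X$ to 1, divide the equation by the largest possible power of $X-1$. ∎

### 3.5. Complexity result

*Proof of Theorem 2.* Nothing above depends on the order of a special point at a vertex, once this order is at least 3. So only finitely many series occur.

An algebraic series in one variable is D-finite, so its first $N$ coefficients cost $O(N)$ operations. In two variables, a differential equation in the second variable gives a recurrence $\sum P_{a,b}(j)c_{i-a,j-b}=0$. Solve it for the term with $(a+b,b)$ lexicographically least. This computes each coefficient from earlier ones, except for finitely many values of $j$. The exceptional rows are algebraic series in one variable. The total cost is $O(N^2)$.

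It remains to solve (1), which we do with the integer rooted counts. Apart from finitely many types, a group belongs to one of finitely many axial families $X_k$, where $k\ge6$ is the order of the principal rotation, which is even. Every overgroup of $X_k$ is some $Y_{kj}$ with the same axis.

Passing to the quotient by $C_k$ shows that the coefficient of $p_{Y_{kj}}$ in (1) depends only on $X$, $Y$ and $j$. Also, $h_{X_k}(ki)$ depends only on $X$ and $i$. Hence $p_{X_k}(ki)$ does not depend on $k\ge6$. These finitely many sequences are obtained by divisor sums in $O(N\log N)$ operations.

Each remaining type needs one more divisor sum for each $n$. The coefficients $s(\Gamma,\Delta)$ are small integers available in constant time: for subgroups of $O(2)\times O(1)$, they are affine in the order on residue classes.

With two parameters, fix the colours of the two poles. There are then $O((N/k)^2)$ entries for $X_k$. Solving (1) costs $O\big(\sum_{k,j}(N/kj)^2\big)=O(N^2)$. ∎

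## 4. Explicit series for the symmetry groups of polyhedra

We now drop the colours. On the sphere and on the disc, a bicoloured mass equals the corresponding oriented uncoloured mass.

We choose the bare weights so that, in $H_\Gamma$, vertices and edges have weight 1. Faces with stabiliser of order $1,2,4$ are given weights $z$, $x=z^{1/2}$, $y=z^{1/4}$. Thus $h_\Gamma(n)$ is the coefficient of $z^{n/|\Gamma|}$. For the moment we keep the dressed weights $A$ of a mirror edge and $B$ of a half-face as variables.

### 4.1. Ordinary faces and cone points

Let $U_j=(w^{j+1}-w^{-j-1})/(w-w^{-1})$, viewed as a polynomial in $M$. At $t=1$, formula (6) says that $\Phi(U_0)=1$, $\Phi(U_2)=-f$, and all other $\Phi(U_j)$ vanish.

Our normalisation is $\Phi(M^2)=1$ and $\Phi(M^4)=2+z$, where 2 accounts for the degenerate outer faces. Hence
$$u=z+u^2,\qquad R=1+u,\qquad f=u/R,\qquad\kappa R=1+3f.$$

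A cone point of order at least 3 is inserted by $\partial_t$. One of order 2 is inserted by $\partial_t+\beta\partial_{g_2}$. The dressed weight of a face centred at the latter is
$$(\partial_t+\beta\partial_{g_2})\big(\Phi(M^2)/t^2\big)=2u+\beta R^2,$$
and this must equal $x$. We put
$$\delta=\beta R=\frac{x-2u}R,\qquad\alpha=1+\delta .$$
We have $\partial_tR=R/(1-3f)$ and $\partial_{g_2}R=R\,\partial_tR$. So by (8), a sphere with three cone points, of which $i$ have order 2, has mass $\alpha^i/(1-3f)-1$.

### 4.2. Mirrors and corners

At $\tau=1$ we have $\nu_1=A$ and $\nu_2=1+A^2+B$. Indeed, a walk of length two is closed, or has its middle vertex on the mirror, or bounds the filling of a half-face. Factor
$$\lambda q=(1-sw-Pw^2)(1-s/w-P/w^2),\qquad\theta=f\lambda .$$
Then $1/q=\frac{\lambda}{1+P}\sum_jU_j\,[w^j](1-sw-Pw^2)^{-1}$.

Applying $\Phi$ to $1/q$ and to $M/q$ gives
$$P=\frac{\lambda-1-\theta s^2}{1+\theta},\qquad s^2=\frac{(1-f)A^2}{(1-\theta)^2}.\tag{11}$$
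The identity $\Phi(q/q)=1$ gives $(1-f)\nu_2=1+P-\theta+s^2(1-\theta)$. Eliminating $P$ and $s$ yields
$$\theta=f\theta^2+f(1-f)\left((1+B)(1+\theta)+\frac{A^2\theta^3}{(1-\theta)^2}\right).\tag{12}$$
The bare weight of a half-face is $b=P/(\lambda R)$.

Put $L=\mathcal D-a\nu_1-b\nu_2$, which equals $-\Phi(\log q)$ at $\tau=1$. Put $p=s^2+2P$. Expanding $\log q$ in powers of $w$, and using (7) and (10), we find
$$L=\log\lambda-\frac{(1+f)p}2+\frac{f(p^2-2P^2)}4,\qquad\partial_t\mathcal D=\log\lambda,\qquad\Lambda:=(\partial_t+\beta\partial_{g_2})\mathcal D=\log\lambda+\frac{\delta p}2.\tag{13}$$

The mass $\mathcal D$ depends on $\tau,a,b$ only through $\tau a$ and $\tau b$. So (13) holds for every $\tau$, provided we put
$$A=\nu_1/\nu_0,\qquad B=\nu_2/\nu_0-1-A^2.$$
We regard $L$, $\lambda$ and $\Lambda$ as functions of $\nu=(\nu_0,\nu_1,\nu_2)$. Primes denote their differentials at fixed $z$ and $\delta$, evaluated at $\nu=(1,1,2+x)$. Let $e_0,e_1,e_2$ be the coordinate vectors.

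The mass $\mathcal D$ is the stationary value of $L+a\nu_1+b\nu_2$, so $a=-L'(e_1)$ and $b=-L'(e_2)$. Inserting a corner moves $\nu$ in one of two directions.

- For order at least 3, we apply $\partial_\tau$ with $a$ and $b$ fixed. The direction $\xi_\infty=(1,*,*)$ is determined by $L''(\xi_\infty,e_1)=L''(\xi_\infty,e_2)=0$.
- For order 2, we apply $\partial_\tau$ plus a multiple of $\partial_a$. The dressed weight of a quarter-face is the resulting derivative of $\nu_1/\tau^2$, and it must equal $y$. The direction $\xi=\xi(y)=(1,2+y,*)$ is determined by $L''(\xi,e_2)=0$.

By stationarity, a third derivative of $\mathcal D$ equals $L'''$ evaluated on the three directions. A second derivative equals $L''$ evaluated on the two directions, plus terms coming from $a\nu_1$. These extra terms count the quotients with a marked quarter-face, so they are exactly the face term of (5).

### 4.3. The series

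Put $c=2x/(1+z)$ and $c'=2y/(1+x)$.

**Proposition 8.** *For the following groups, with $k\ge3$, we have $H_\Gamma=(\text{main term}-\text{correction})/\ell$.*

| $\Gamma$ | main term | correction | $\ell$ |
|---|---|---|---|
| $C_k$ | $\log(\kappa R)$ | $\log\kappa+\log(1+z)$ | 2 |
| $C_2$ | $\log(\kappa R)+2\delta+\frac12\delta^2$ | $\log\kappa+2\delta+\delta^2-\frac z2+\log(1+z)+2x-c$ | 2 |
| $D_k$ | $\alpha^2/(1-3f)-1$ | $c$ | 2 |
| $D_2$ | $\alpha^3/(1-3f)-1$ | $3c-3x$ | 6 |
| $T$; $O,I$ | $\alpha/(1-3f)-1$ | 0 | 2; 1 |
| $S_{2k}$ | $\frac12\log m$ | $\frac12\log(1+z)$ | 1 |
| $S_4$ | $\frac12\log m+\frac12\delta\zeta$ | $\frac12\log(1+z)$ | 1 |
| $S_2$ | $\frac12\log m-\frac14(1+3f)\zeta$ | $\frac12\log(1+z)-\frac z4$ | 1 |
| $C_{kh}$ | $\log\lambda$ | $\log(1+x)$ | 1 |
| $C_{2h}$ | $\Lambda$ | $\log(1+x)+c-\frac32x$ | 1 |
| $D_{kd}$ | $\Lambda'(\xi_\infty)$ | $c$ | 1 |
| $D_{2d}$ | $\Lambda'(\xi)$ | $c$ | 1 |
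| $T_h$ | $(\log\lambda)'(\xi)$ | 0 | 1 |
| $C_{kv}$ | $L''(\xi_\infty,\xi_\infty)$ | $1+c$ | 2 |
| $D_{kh}$ | $L'''(\xi_\infty,\xi,\xi)$ | $2c'$ | 2 |
| $T_d$; $O_h,I_h$ | $L'''(\xi_\infty,\xi_\infty,\xi)$ | 0 | 2; 1 |

*For the three remaining non-trivial groups we keep $A,B$, or separate weights $y_i$ for the labelled corners. With $\xi_i=\xi(y_i)$,*
$$H_{C_s}=L+\frac{A^2}2+\frac{zA^4}4+B-\log(1+B)-\frac{z(A^2+B)^2}{2(1+z)},\tag{14}$$
$$2H_{C_{2v}}=L''(\xi_1,\xi_2)-1-y_1y_2+2x-c-2\Big(1+y_1+y_2-\frac{(1+y_1)(1+y_2)}{1+x}\Big),\tag{15}$$
$$6H_{D_{2h}}=L'''(\xi_1,\xi_2,\xi_3)+2\sum_iy_i-2\sum_{i<j}\Big(\frac{(1+y_i)(1+y_j)}{1+x}-1\Big).\tag{16}$$

*Proof.* The main term is $F_\Gamma$ with labelled special points, as computed above, and $\ell$ is the number of labellings. We evaluate the other terms of (4) and (5).

*Bundles.* An even group fixing a bundle fixes both of its ends. For $C_k$ with $k\ge2$, the sectors form a necklace, of mass $\log\kappa$. For $C_{kv}$ with $k\ge2$, two mirror fillings are glued along an edge, giving $A^2=1$. For $C_s$, the number $1-\sigma$ is the number of mirror edges in the bundle minus one. This gives $a\nu_1-A^2/2$.

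*Faces.* Only subgroups of $C_{2v}$ fix a face. The term is $2\delta+\delta^2$ for $C_2$ and $b\nu_2$ for $C_s$. For $C_{2v}$ it was identified in Section 4.2.

*Cycles.* An invariant 4-cycle amounts to an action of $\Gamma$ on the two-face quadrangulation, with dressed face weights. The term $c^+-c^-$ vanishes except in the following cases.

| $C_2$ | $C_s$ | $C_{2v}$ | $S_2$ | $C_{2h}$ | $D_2$ | $D_{2h}$ |
|---|---|---|---|---|---|---|
| $\frac{x^2}2-z$ | $\frac{B^2}2-\frac{zA^4}4$ | $y_1y_2-2x$ | $-\frac z4$ | $-\frac32x$ | $-3x$ | $-2\sum y_i$ |

*Pairs.* Cut the fillings along the paths of length two joining the pair. This shows that sequences of prime sectors have series $1+z$. The series is $1+B$ when a mirror exchanging the pair crosses every sector.

An end of a chain is a path or a prime sector with non-trivial stabiliser. The same cutting gives its weight:

- $(A^2+B)/(1+z)$ on a mirror through the pair;
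- $(1+x)/(1+z)$ on a half-turn axis;
- $(1+y)/(1+x)$ at a corner.

So a non-empty chain has weight $(1+x)^2/(1+z)-1=c$, or $(1+y)^2/(1+x)-1=c'$ in the case of corners.

The polyhedral groups fix no pair. If the pair consists of the poles of the principal axis, then $\sigma=0$. For $C_k$, $S_{2k}$ and $C_{kh}$ we get necklaces, of masses $\log(1+z)$, $\frac12\log(1+z)$ and $\log(1+x)$. For $D_k$, $C_{kv}$ and $D_{kd}$ we get the chain $c$. For $D_{kh}$ we get $2c'$, because three labelled corners have two cyclic orders.

The groups $D_2$ and $D_{2h}$ have three such axes. The group $S_2$ contributes one necklace as above. For $C_{2h}$ the pair may also lie in the mirror, which adds $c$.

In the remaining positions, sectors can be fixed by the whole group. For $C_s$ with the pair exchanged, all sectors are fixed, which gives $\log(1+B)-B$. In the other cases $\sigma$ is the number of ends that are sectors. Let $W$ be the series of sequences, $E_1,E_2$ the weights of the two ends, and $E_0$ the weight of a path end. The sum of $1-\sigma$ is then
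$$W(E_0E_1+E_0E_2-E_1E_2)-E_0^2.$$
For $C_2$ this is $2x-c$. For $C_s$ the two ends are unordered, and we get $z(A^2+B)^2/(2+2z)-B^2/2$. For $C_{2v}$ there are two choices of mirror, and we get the last term of (15). ∎

## 5. Asymptotic enumeration

All our series are algebraic or have an algebraic derivative, so singularity analysis applies [FS09, Chapters VI–VII]. We first prove Theorem 3 for $h_\Gamma$.

### 5.1. Groups without reflections

In $|z|\le1/4$, the only singularity of $u$, $f$ and $\zeta$ is $z=1/4$. We have
$$1-3f=\frac{\sqrt{1-4z}}R,\qquad(1-\zeta)^2=(1+\zeta^2)\sqrt{1-4z}.$$
Moreover $\alpha=2/3$ at $x=1/2$, and $\alpha=0$ at $x=-1/2$.

For $D_k,T,O,I$, the series has a singularity $(1-4z)^{-1/2}$ at $x=1/2$ and is bounded at $x=-1/2$.

For $C_k$, the singularity is $(1-4z)^{1/2}$. When $k=2$, the derivative $2\partial_uH$ equals $8/27$ at $x=1/2$ and vanishes at $x=-1/2$.

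For $S_{2k}$ with $k\ge2$, the singularity is $(1-4z)^{1/4}$. When $k=2$, the derivative $\partial_\zeta H$ equals $\alpha/2$ at the singular points. Finally,
$$\frac{dH_{S_2}}{dz}=\frac m{4R^3}-\frac1{2(1+z)}+\frac14 .$$
These facts give the first row of Theorem 3.

### 5.2. Mirrors without corners

Put $A=1$ and $B=x$. The series $\lambda=(1+x)\exp H_{C_{3h}}$ and $f=z/(1-u^2)$ have non-negative coefficients. So does $\theta$, and we let $\rho_1$ be its radius of convergence in $x$.

Write (12) as $\Psi(x,\theta)=0$, where $\Psi$ is the left side minus the right side. For $0\le\theta<1$, the function $\Psi$ is concave in $\theta$ and decreasing in $x$. Moreover
$$R\,\partial_\theta\Psi=1-K_1,\qquad K_1=uf(2\lambda-1)+fx+\frac{f\theta^2(3-\theta)}{(1-\theta)^3}.$$

At $x=0.448$ we have $\Psi<-0.002$ and $0<\partial_\theta\Psi<0.03$ for $\theta=0.45$, while $\partial_\theta\Psi<0$ for $\theta=0.46$. By concavity, $\Psi(0.448,\cdot)$ has no zero in $[0,1)$. Hence $\rho_1\le0.448$, and Pringsheim's theorem forces $K_1(\rho_1)=1$. Since $\Psi(0.446,0.45)>0$, we have $\rho_1>0.446$. At $\rho_1$ it follows that
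$$0.2<f<0.22,\qquad u<0.28,\qquad0.43<\theta<0.5,$$
the last bounds coming from $K_1=1$.

The series $K_1$ has non-negative coefficients and contains $x^3$ and $x^4$. So $K_1\ne1$ elsewhere in $|x|\le\rho_1$. Thus $\rho_1$ is the only dominant singularity of $\theta$, and it is of square-root type. Equation (12) also shows that $\lambda\ne0$. Consequently $L$, $\log\lambda$, $\Lambda$ and all their differentials are analytic in $|x|<\rho_1$.

We need two signs, both at fixed $f$ and $A=1$. First, (11) gives
$$\theta^2(1+\theta)^2\,\partial_\theta(P/\theta)=1+2\theta-\frac{\theta^2}f-\frac{(1-f)\theta^2(1+3\theta)}{(1-\theta)^3}.\tag{17}$$
By the bounds above, this is negative at $\rho_1$. So $\partial_\theta b\ne0$ there. Second,
$$\theta\,\partial_\theta\Lambda=1+\delta\left(\frac{(1-f)\theta^2}{(1-\theta^2)^2}+\frac{(1+f)\theta}{f(1+\theta)^2}\right)>0\qquad(0<x\le\rho_1).$$
This is clear when $\delta\ge0$. When $\delta<0$, we have $f>1/6$ and $x>0.4$. The bracket is then at most 2, and $|\delta|<0.16$.

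Hence $H_{C_{kh}}$ has a square-root singularity for every $k\ge2$.

Write $H=H_{C_s}$, use subscripts for its partial derivatives, and put $J=z/(1+z)$. By (14),
$$H_B=\frac B{1+B}-J(A^2+B)-b.\tag{18}$$
So $H_B$ has a square-root singularity, and $H_{BB}\to+\infty$ at $\rho_1$.

The series $H$ itself has no square-root term. Indeed $\partial_\theta L=-b\,\partial_\theta B$, and $\partial_\theta B$ vanishes at $\rho_1$. On the other hand, $dH/dx$ dominates $H_B$ coefficientwise. So $H$ has a singularity of exponent exactly $3/2$. This gives the second row, with $\mu_1=\rho_1^{-2}$.

### 5.3. Corners of order 2

By (18),
$$L''(e_2,e_2)=-\frac{1-K_2}{(1+x)^2(1+z)},\qquad K_2=2x^3+x^4+(1+x)^2(1+z)H_{BB}.$$
The series $K_2$ has non-negative coefficients, is aperiodic, and tends to infinity at $\rho_1$. So $1-K_2$ has a simple positive zero $\rho_2<\rho_1$, and no other zero in $|x|\le\rho_2$.

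Write $\xi=\xi_v+y\xi_f$. With $\eta_v=(1,2,4+2x)$ and $\eta_f=(0,1,2)$, we have
$$\xi_\ast=\eta_\ast-\frac{L''(\eta_\ast,e_2)}{L''(e_2,e_2)}\,e_2\qquad(\ast=v,f).$$
Differentiating (18) gives
$$L''(\eta_f,e_2)=H_{AB}+2J,\qquad L''(\eta_v,e_2)=(H_{AB}+xH_{BB}-H_B)+J+\frac{x^2}{(1+x)^2}.$$
Both quantities are positive for $0<x<\rho_1$, since the parenthesis has non-negative coefficients. So $\xi_v$ and $\xi_f$ have simple poles at $\rho_2$, where each behaves as a positive multiple of $e_2/(1-x/\rho_2)$.

We can now read off the poles.

- $L''(\xi_\ast,\xi_{\ast'})$ has a simple pole with positive coefficient. This settles $C_{2v}$.
- $\partial_B\log\lambda$ and $\partial_B\Lambda$ are positive at $\rho_2$, by Section 5.2. So $T_h$ and $D_{2d}$ have simple poles.
- $L'''(e_2,e_2,e_2)=H_{BBB}+2/(1+x)^3$ is positive. So $D_{2h}$ has a triple pole.

In each case the leading coefficient is positive for every choice of vertex or face at the corners. It is therefore positive for both parities of the exponent of $y$. This gives the third row, with $\mu_2=\rho_2^{-2}$.

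### 5.4. Corners of order at least 3

Let $N_2$ and $N_1$ be the coefficients of $y_1y_2$ and of $y_1$ in (15). They are series in $x$ with non-negative coefficients and radius $\rho_2$, and $N_2\to\infty$ at $\rho_2$. Formula (15) gives
$$L''(\xi_f,\xi_f)=N_2-\frac{1-x}{1+x},\qquad L''(\xi_f,\xi_v)=N_1+\frac{2x}{1+x}.$$
Since $L''(\xi_\infty,\xi_f)=0$, we get
$$\xi_\infty=\xi_v+\frac{2x+(1+x)N_1}{1-x-(1+x)N_2}\,\xi_f .$$
As before, the denominator has a simple positive zero $\rho_3<\rho_2$, and no other zero in $|x|\le\rho_3$.

The leading polar coefficients are therefore positive multiples of the following quantities at $\rho_3$.

- For $C_{kv}$, a simple pole: $L''(\xi_f,\xi_v)$, which is positive.
- For $D_{kd}$, a simple pole: $\Lambda'(\xi_f)$. This is the coefficient of $y$ in $H_{D_{2d}}$. It is positive because the tetrahedron contributes to it.
- For $D_{kh}$, a simple pole: $L'''(\xi_f,\xi,\xi)$.
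- For $T_d,O_h,I_h$, a double pole: $L'''(\xi_f,\xi_f,\xi)$.

By (16),
$$L'''(\xi_f,\xi_v,\xi_v)\ge\frac4{1+x}-2>0,\qquad L'''(\xi_f,\xi_f,\xi_v)\ge\frac2{1+x}.$$
Also $L'''(\xi_f,\xi_f,\xi_f)>0$, because the icosahedron contributes to it. This gives the last row for both parities, with $\mu_3=\rho_3^{-2}$.

The numbers $\rho_i$ are algebraic, being singularities of algebraic series. For numerical purposes, $\rho_2$ is the first positive zero of (17). The number $\rho_3$ is the first positive zero of $(1-P)(1-\theta P)-2\theta s^2$, where the Jacobian of $(a,b)$ vanishes.

### 5.5. End of the proof of Theorem 3

By (1), $h_{I_h}(n)\le2h_I(n)$. The left side has order $n\mu_3^{n/120}$, and the right side has order $n^{-1/2}16^{n/120}$. Hence $\mu_3<16$.

Only finitely many series occur. So $p_\Delta(n)\le h_\Delta(n)=O(n^2\mu_3^{n/|\Delta|})$, uniformly in $\Delta$. A proper overgroup $\Delta$ of $\Gamma$ that contributes to (1) satisfies $2|\Gamma|\le|\Delta|\le4n$. Therefore
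$$h_\Gamma(n)-p_\Gamma(n)=O\big(n^{O(1)}\mu_3^{n/(2|\Gamma|)}\big).$$
This is exponentially smaller than $4^{n/|\Gamma|}$, so $p_\Gamma(n)\sim h_\Gamma(n)$. ∎

## 6. Enumeration of self-dual polyhedra

Exactly half of the automorphisms of the quadrangulation of a self-dual map are odd. So the number of self-dual polyhedra with $n$ edges is
$$\sum_\Gamma\frac{2\phi(|\Gamma|)}{|\Gamma|}\,h_\Gamma(n),$$
where $\phi$ is Euler's function and $\Gamma$ ranges over the odd cyclic types. These are $C_2$, $C_4$, $C_{kh}$ with $k$ odd, and $S_{2k}$ with $k\ge1$. We keep the normalisation of Section 4.

**Rotations.** Let $\varepsilon$ be the bare weight of a pole. By (8), the oriented mass with labelled poles is $\varepsilon^2R$. The dressed weight of a pole is $\varepsilon R$.

For $C_2$, both poles are edges and $\varepsilon R=1$. For a fixed bundle, $1-\sigma$ is its number of fixed edges minus one. So the bundle term is $2\varepsilon^2R-1$. The cycle term is $z$. What remains is $1-1/R-z=f-z$; compare the rooted count in [KMN14].

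For $C_4$, both poles are faces and $\varepsilon R=y$. The face term is $2\varepsilon^2R$ and the cycle term is $-y^2$. What remains is $xf$.

Forgetting the orientation and the labels divides both series by 4.

**Groups with a mirror.** The edges crossing an odd mirror are simple exactly when the walk bordering its band is simple. Such quotients are counted by $\mathcal D$ at $b=0$, where $a$ is now the weight of a half-face. Its dressed weight is $A=x$.

Since $b=0$ means $P=0$, equation (11) defines series $\lambda_0$ and $\sigma_0=s^2$ by
$$\lambda_0=\frac1{1-f\sigma_0},\qquad\sigma_0=\frac{z(1-f)}{(1-f\lambda_0)^2}.$$
For $k\ge3$ there is no correction, and the unoriented mass is $\frac12\log\lambda_0$. For $k=1$, the face term is $a\nu_1$ and the cycle term is $-A^2/2$. The unoriented mass is then
$$Y_0=\frac12\Big(\log\lambda_0-\frac{(1+f)\sigma_0}2+\frac{f\sigma_0^2}4+\frac z2\Big).$$

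**The groups $S_{2k}$.** We use (9) with $\omega=1$. The bundles joining two exchanged poles form a necklace, of mass $\frac14\log\kappa$. An invariant 4-cycle exists only for $k=2$, and it contributes $x/4$. The masses are therefore
$$Y_k=\tfrac14\log(mR)\quad(k\ge3),$$
$$Y_2=\tfrac14\big(\log(mR)+\delta(1+\zeta)-x\big),$$
$$Y_1=\tfrac14\log(mR)-\tfrac18\big((1+3f)(1+\zeta)-1\big).$$

*Proof of Theorem 4.* Summing the contributions, the series of self-dual polyhedra, with $z$ marking half the number of edges, is
$$\frac{f(z)-z+zf(z^2)}4+Y_0(z)+\sum_{\substack{k\ge3\\k\text{ odd}}}\frac{\phi(k)}{2k}\log\lambda_0(z^k)+\sum_{k\ge1}\frac{\phi(2k)}kY_k(z^k).\tag{19}$$
In $Y_2(z^2)$, the variable $x$ becomes $z$.

Since $f=\frac13-\frac29\sqrt{1-4z}+\cdots$, the term $f(z)/4$ gives the announced equivalent. We show that the other terms are smaller.

Differentiation gives $dY_1/dz=(m-R)/(8R^3)$. So $Y_1$ contributes $O(4^nn^{-9/4})$.

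The series $\theta=f\lambda_0$ has non-negative coefficients and satisfies
$$\theta=f+\frac{zf(1-f)\theta}{(1-\theta)^2}.$$
For $0\le z\le1/4$, the right side is less than $0.4$ at $\theta=0.4$. So $\theta$ stays below $0.4$. For $|z|\le1/4$ and $|\theta|\le0.4$, the $\theta$-derivative of the right side has modulus at most $\frac19\cdot1.4/0.6^3<1$. Hence $\theta$ is an analytic function of $(z,f)$ on the closed disc.

At fixed $A$ and $P=0$, differentiation gives
$$\partial_fL=\frac{(1-3f)\sigma_0^2}{4(1-f)},\qquad\text{while}\qquad\frac{df}{dz}=\frac{(1-f)^3}{1-3f}.$$
So $dY_0/dz$ is also analytic in $(z,f)$, and $Y_0$ contributes $O(4^nn^{-5/2})$. The terms evaluated at $z^k$ with $k\ge2$ contribute $O(n^{O(1)}2^n)$ in total. ∎

## 7. Conclusion

Fusy's theorems on algebraicity and complexity hold for every group of automorphisms and dualities. For polyhedra, the growth rate depends only on the order of the group and on how its mirrors meet. We have not determined the asymptotics of the individual odd types, although their series are algebraic by Theorem 1. We have also written out explicit expressions only for the enumeration by edges.

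## Appendix. First coefficients

Polyhedra with $30j$ edges and full icosahedral symmetry are counted by the coefficient of $y^j$ in
$$H_{I_h}=2y+2y^2+4y^3+6y^4+4y^5+20y^6+20y^7+54y^8+64y^9+\cdots.$$
For the rotation group, $H_I=(u+x)/(1-2u)$. Hence, by (1),
$$p_I(30j)=\binom{j-1}{\lfloor (j-1)/2\rfloor}-\frac12\,p_{I_h}(30j).$$

For $k\ge3$ we have $H_{C_{kv}}=x^2+x^3+4x^4+\cdots$ and $H_{D_{kd}}=2x^2+4x^3+\cdots$. The first terms count the pyramid, and the antiprism with its dual.

The series (19) begins $z^3+z^4+2z^5+6z^6+16z^7+\cdots$.
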